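\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\ee}{{\bf e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\toD}{\;\stackrel{{\mathcal D}}{\to}\;}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Sharp conditions for testing independence]{Sharp conditions for testing independence between functional time series}
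\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Independence of two functional time series of length $n$ can be tested by adding the squared norms of their sample cross covariances over the lags $|h|\le H$. Horv\'ath and Rice proved that this sum is asymptotically normal given more than four moments, an $m$--dependent approximation with error $o(m^{-2})$, and $H$ growing more slowly than $n^{2/7}$. We show that three moments and an error $O(m^{-a})$ with $a>3/8$ are enough, that their limit then holds if and only if $H=o(n^{2/3})$, and that neither $3$ nor $3/8$ can be lowered. After an edge correction of the centering, we find the exact range of $H$ for every moment order and every rate $a>3/8$. Finally, deleting the products of nearby observations gives a feasible statistic which is asymptotically normal under second moments alone, for every $H\to\infty$ up to $H=n-1$.
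\end{abstract}

\maketitle

\section{Introduction and results}\label{first}

Two sequences of curves recorded over the same period, such as the intraday returns of two assets, may or may not be related, and the answer decides whether they must be modelled jointly. To detect a relationship at an unknown delay one adds up squared sample cross covariances over many lags. Economic data often have heavy tails and persistent memory, so it matters how many lags can be used, and how little can be assumed, before the normal approximation to such a sum breaks down. This paper locates the breakdown exactly.

For scalar series the method goes back to Haugh (1976). Hong (1996) let the number of lags grow with the sample size $n$. Shao (2009) allowed long memory and bandwidths between $\log^2n$ and $n/\log^2n$. Both prewhiten linear processes whose independent innovations have four moments. Eichler (2007) avoids prewhitening, but assumes moments of all orders. For the autocovariances of one nonlinear scalar series, Xiao and Wu (2014) obtained a normal limit with $O(n^{c})$ lags for any $c<1$, under eight moments and a fast polynomial decay of dependence.

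The functional two sample problem was first treated by Horv\'ath and Rice (2015), whose theorem is our starting point. Rice and Shum (2019) studied a single cross covariance operator, and Characiejus and Rice (2020) a white noise test for one series with bandwidth $o(n)$. More recently, Ghoshal and Shao (2026) gave a resampling--free independence test based on kernel embeddings. Zhang (2026) allowed a growing number of lags for high dimensional nonstationary series, using an inequality for quadratic forms that requires more than eight moments. We are not aware of earlier necessary and sufficient conditions in this problem, even for scalar data.

Let $X_1,\ldots,X_n$ and $Y_1,\ldots,Y_n$ be observations from stationary sequences $\X$ and $\Y$ with values in $L^2[0,1]$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of any of the spaces $L^2([0,1]^d)$, and put $(f\otimes g)(t,s)=f(t)g(s)$ and $\nu_p(Z)=(E\|Z\|^p)^{1/p}$. The hypotheses are
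$$
H_0:\ \X\mbox{ and }\Y\mbox{ are independent},\qquad
H_A:\ \cov(X_0(\cdot),Y_{h_0}(\cdot))\neq0\mbox{ for some }h_0 .
$$
Let $\hat X_i=X_i-\bar X$ and $\hat Y_i=Y_i-\bar Y$ for $1\le i\le n$, where $\bar X,\bar Y$ are the sample means, and let $\hat X_i=\hat Y_i=0$ for all other $i$. The test statistic is
$$
\hat T_{n,H}=\sum_{h=-H}^H\|\hat C_{n,h}\|^2,\qquad \hat C_{n,h}=\frac1n\sum_i\hat X_i\otimes\hat Y_{i+h}.
$$

\begin{defi}
Let $p\ge2$ and $a>0$. We write $\X\in\cB(p,a)$ if $X_i=g(\epsilon_i,\epsilon_{i-1},\ldots)$ for a measurable $g$ and i.i.d.\ innovations $\epsilon_i$, $X_0$ is not a.s.\ constant, $\nu_p(X_0)<\infty$, and
\begin{equation}\label{rate}
\nu_p\bigl(X_0-E[X_0\mid\epsilon_0,\ldots,\epsilon_{1-m}]\bigr)=O(m^{-a}).
\end{equation}
We call $(\X,\Y)$ a {\em $(p,a)$--pair} if both sequences belong to $\cB(p,a)$ and their innovation sequences are independent.
\end{defi}

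Up to a factor $2$, the left side of \eqref{rate} is the error of the best approximation by a function of $m$ innovations, and that error decreases in $m$. So the $L^p$--$m$--approximable sequences of H\"ormann and Kokoszka (2010) satisfy \eqref{rate} with $a=1$. A linear process with innovations in $L^p$ satisfies it when its coefficients have norm $O(j^{-a-1/2})$. Thus $a>3/8$ admits fractional integration of any order below $1/8$. The only standing condition on the lags is the following.

\begin{assumption}\label{as-H} $H=H(n)\to\infty$ and $H\le n-1$.
\end{assumption}

Let $\Gamma_\X(\ell)=E(X_0-EX_0)\otimes(X_\ell-EX_0)$, let $\gamma_\X(\ell)=E\la X_0-EX_0,X_\ell-EX_0\ra$ be its trace, and use the same notation for $\Y$. Put
\begin{equation}\label{musig}
\mu=\sum_\ell\gamma_\X(\ell)\gamma_\Y(\ell),\qquad
\sigma^2=2\sum_h\Bigl\|\sum_\ell\Gamma_\X(\ell)\otimes\Gamma_\Y(\ell+h)\Bigr\|^2 .
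\end{equation}
Both are finite and positive when $a>3/8$ (Lemma \ref{l-cov}). With $\cN$ a standard normal variable, Theorem 1.1 in the arXiv version of Horv\'ath and Rice (2015) states that
\begin{equation}\label{HR}
\frac{n\hat T_{n,H}-(2H+1)\mu}{(2H+1)^{1/2}\sigma}\toD\cN .
\end{equation}
They assume $4+\delta$ moments, a dependence condition which implies \eqref{rate} with $p=4$ and $a=2$, and $H=o(n^{c})$ for some $c<2\delta/(4+7\delta)<2/7$. Our first result is the sharp form of that theorem.

\begin{theorem}\label{th1}
Let Assumption \ref{as-H} hold and let $(\X,\Y)$ be a $(3,a)$--pair with $a>3/8$. Then \eqref{HR} holds if and only if $H=o(n^{2/3})$.

If $2\le p<3$ or $a\le3/8$, there are a $(p,a)$--pair and a sequence $H\to\infty$ with $H=o(n^{2/3})$ such that $(n\hat T_{n,H}-c_n)/H^{1/2}$ is not tight for any constants $c_n$.
\end{theorem}

The barrier $n^{2/3}$ appears because $\hat C_{n,h}$ contains only $n-|h|$ products. The usual remedy (cf.\ Ljung and Box (1978), Hong (1996), Xiao and Wu (2014)) is to replace $2H+1$ in the centering by
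$$
\alpha_n=\sum_{h=-H}^H\Bigl(1-\frac{|h|}n\Bigr)=2H+1-\frac{H(H+1)}n .
$$
The admissible range then depends on $p$ and $a$. Define
$$
\rho_n=n^{-a}\ \mbox{ if }a<\tfrac12,\qquad \rho_n=n^{-1/2}\log n\ \mbox{ if }a=\tfrac12,\qquad\rho_n=n^{-1/2}\ \mbox{ if }a>\tfrac12 .
$$

\begin{theorem}\label{th2}
Let Assumption \ref{as-H} hold, $p\ge2$ and $a>3/8$. Then
\begin{equation}\label{corr}
\frac{n\hat T_{n,H}-\alpha_n\mu}{(2H+1)^{1/2}\sigma}\toD\cN
\end{equation}
holds for every $(p,a)$--pair if and only if
\begin{equation}\label{range}
H=O(n^{2-4/p})\quad\mbox{and}\quad H\rho_n^2\to0 .
\end{equation}
\end{theorem}

For $p\ge4$ and $a>1/2$, condition \eqref{range} is just $H=o(n)$. Beyond this range the limit is still normal, but its variance changes. Let $N_i=\#\{1\le u\le n:|u-i|\le H\}$,
$$
\lambda_n(b)=\sum_{h=-H}^H\Bigl(1-\frac{|h|+b}n\Bigr)_+^2,\qquad \chi_n=\frac1{n^2}\sum_{i=1}^nN_i^2,
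$$
and $G_i^\X=\sum_\ell\gamma_\Y(\ell)\la X_i-EX_0,X_{i+\ell}-EX_0\ra$. Define $G_i^\Y$ by exchanging $\X$ and $\Y$.

\begin{theorem}\label{th3}
Let Assumption \ref{as-H} hold and let $(\X,\Y)$ be a $(4,a)$--pair with $a>1/2$. Then $\tau^2=\lim_{N}N^{-1}\var\sum_{i=1}^N(G_i^\X+G_i^\Y)$ exists and is finite, and
$$
\frac{n\hat T_{n,H}-\alpha_n\mu}{(\sigma^2\lambda_n(0)+\tau^2\chi_n)^{1/2}}\toD\cN .
$$
\end{theorem}

Both restrictions in \eqref{range} are caused by products of observations that are close in time. We delete these products and consider
$$
\hat U_{n,H}=\frac1n\sum_{h=-H}^H\ \sum_{|i-j|\ge b}\la\hat X_i,\hat X_j\ra\la\hat Y_{i+h},\hat Y_{j+h}\ra ,
$$
which equals $n\hat T_{n,H}$ if $b=0$. Such a deletion is used to remove bias by Chen and Qin (2010) for independent data, and by Zhang (2026) in testing independence of vector time series. We show that it also removes every restriction on $H$ and every moment condition beyond the one needed to define covariances.

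\begin{theorem}\label{th4}
Let Assumption \ref{as-H} hold and let $(\X,\Y)$ be a $(2,a)$--pair with $a>3/8$. If $b\le n/2$ and $H=O(b)$, for instance if $b=\lceil H/2\rceil$, then
$$
\frac{\hat U_{n,H}}{\sigma\lambda_n(b)^{1/2}}\toD\cN .
$$
\end{theorem}

Section \ref{second} gives an estimator of $\sigma^2$ that is consistent under the conditions of Theorem \ref{th4}, and the examples behind the necessity claims. The theorems are proved in Section \ref{proofs}. The main new tool is an $L^1$ bound for quadrilinear forms in sequences with different dependence ranges. It is proved in Appendix \ref{appA}, while Appendix \ref{appB} computes means, variances and cumulants.

\section{Parameter estimates and examples}\label{second}

\subsection{Parameter estimates}
Theorem \ref{th4} does not involve $\mu$, so only $\sigma^2$ has to be estimated. For an integer window $w$ let
$$
\hat\Gamma_\X(\ell)=\Bigl(1-\frac{|\ell|}w\Bigr)_+\frac1n\sum_i\hat X_i\otimes\hat X_{i+\ell},
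$$
define $\hat\Gamma_\Y$ likewise, and let $\hat\sigma_n^2$ be obtained by substituting these into \eqref{musig}. Put $V_{n,H}=\hat U_{n,H}/(\hat\sigma_n\lambda_n(b)^{1/2})$ with $b=\lceil H/2\rceil$.

\begin{theorem}\label{th5}
Let Assumption \ref{as-H} hold, let $\X,\Y\in\cB(2,a)$ with $a>3/8$, and let $w\to\infty$, $w=o(n)$. Then $\hat\sigma_n^2\to\sigma^2$ in probability, and $V_{n,H}\toD\cN$ under $H_0$.

If instead $\{(X_i,Y_i)\}$ is stationary and ergodic, $H_A$ holds, $\X,\Y\in\cB(4,a)$ and $H\log^4H=o(n)$, then $V_{n,H}\to\infty$ in probability.
\end{theorem}

\subsection{Examples}\label{examples}
The examples are centered and scalar, with scalars viewed as constant functions. They use L\'evy's inequality, the Paley--Zygmund inequality, and the hypercontractive bound $\nu_4\le9\nu_2$ for polynomials of degree four in independent signs or in Gaussian variables; see de la Pe\~na and Gin\'e (1999, Chapters 1 and 3).

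Let $\tilde T_{n,H}$ denote $\hat T_{n,H}$ with the sample means replaced by the true means. Suppose that $\sum|\gamma_\X(\ell)\gamma_\Y(\ell)|<\infty$, and that the sums of either sequence over subintervals of $[1,n]$ have $\nu_2\le nr$. By independence $\nu_2(\sum_iX_iY_{i+h})\le Cn^{1/2}$, and subtracting the sample means changes this sum by three terms, each with $\nu_2\le nr^2$. Hence
\begin{equation}\label{crude}
nE|\hat T_{n,H}-\tilde T_{n,H}|\le CH(n^{1/2}r^2+nr^4).
\end{equation}

In the first two examples $X_i=\zeta_is_i$ and $Y_i=\zeta_i'$, where the $\zeta_i,\zeta_i'$ are independent random signs, independent of $\{s_i\}$. The bound \eqref{crude} is then $O(Hn^{-1/2})$, and $n\tilde T_{n,H}=D_n+A_n$ with
$$
D_n=\frac1n\sum_{i=1}^nN_is_i^2,\qquad A_n=\frac2n\sum_{|h|\le H}\sum_{i<j}X_iX_jY_{i+h}Y_{j+h},
$$
all indices being in $[1,n]$. The terms of $A_n$ are orthogonal, and $H\le N_i\le 2H+1$.

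\begin{example}[Too few moments]\label{ex1}
Suppose that $H/n^{2-4/p}$ is unbounded. Choose increasing $n_k\ge2^{k+1}$, $k\ge1$, with $H(n_k)\ge k^216^kn_k^{2-4/p}$, and put $t_k^2=kn_kH(n_k)^{-1/2}$. Let the $s_i$ be i.i.d., with mass $1/n_k$ at $t_k$ for each $k$ and the remaining mass at $0$. Since $t_k^p/n_k\le2^{-kp}$, we get a $(p,a)$--pair for every $a$. Also $EA_n^2=O(H)$.

Let $D_n'$ be built from an independent copy $\{s_i'\}$, and take $n=n_k$. With probability at least $1-e^{-1/2}$, some $i\le n$ has $s_i=t_k$ and $s_i'=0$. The corresponding term of $D_n-D_n'$ is at least $kH^{1/2}$. The terms are independent and symmetric, so L\'evy's inequality gives
$$
P\{|D_n-D_n'|\ge kH^{1/2}\}\ge(1-e^{-1/2})/2 .
$$
Therefore $(n\hat T_{n,H}-c_n)/H^{1/2}$ is not tight for any constants $c_n$.
\end{example}

\begin{example}[Too many lags]\label{ex2}
Suppose that $H\rho_n^2\not\to0$. If $H/n\to c>0$ along a subsequence, take $s_i=1$. Then $\tau=0$, and by Theorem \ref{th3} the left side of \eqref{corr} has a subsequential normal limit with variance $1-c+c^2/3<1$.

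Otherwise $H=o(n)$, which forces $a\le1/2$. With i.i.d.\ standard normal $e_i$, let
\begin{equation}\label{gauss}
g_i=\sum_{j\ge0}(j+1)^{-a-1/2}e_{i-j}
\end{equation}
and $s_i=(2+\sin g_i)^{1/2}$. This gives a $(p,a)$--pair for every $p$, with $\sigma^2=8$ and $nE\tilde T_{n,H}=\alpha_n\mu$. We have
$$
\cov(s_i^2,s_j^2)=e^{-\var g_0}\sinh(\cov(g_i,g_j))\ge c\cov(g_i,g_j)\ge0
$$
and $\var\sum_{i=1}^ng_i\ge\sum_{k=1}^n(\sum_{j=1}^kj^{-a-1/2})^2\ge cn^2\rho_n^2$. So $\var D_n\ge cH^2\rho_n^2$. Since $Es_i^2s_j^2\ge4$, we also have $EA_n^2\ge(8+o(1))(2H+1)$. As $A_n$ and $D_n$ are uncorrelated, the variable $Z_n=(n\tilde T_{n,H}-\alpha_n\mu)/((2H+1)^{1/2}\sigma)$ satisfies
\begin{equation}\label{toolarge}
EZ_n^2\ge1+o(1)+cH\rho_n^2 .
\end{equation}
Hypercontractivity, applied conditionally on $\{s_i\}$, gives $\nu_4(A_n)\le CH^{1/2}$. The proof of \eqref{meanb} below, applied to $\sin g_i$ with weights $N_i$, gives $\nu_4(D_n-ED_n)\le CH\rho_n$. Hence $\nu_4(Z_n)\le C\nu_2(Z_n)$.

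If \eqref{corr} held, then $Z_n\toD\cN$ by \eqref{crude}. The Paley--Zygmund inequality would bound $\nu_2(Z_n)$, hence $\nu_4(Z_n)$, and so $EZ_n^2\to1$. This contradicts \eqref{toolarge}.
\end{example}

\begin{example}[Too much memory]\label{ex3}
Let $\X$ and $\Y$ be independent copies of \eqref{gauss} with $a=3/8$, and let $H\to\infty$, $H\le n^{1/2}$. Their autocovariance $\gamma(\ell)$ is of exact order $(1+|\ell|)^{-3/4}$. Hence $\sum_\ell\gamma(\ell)\gamma(\ell+h)\ge c(1+|h|)^{-1/2}$ and $\sigma^2=\infty$. With $r=Cn^{-3/8}$, the bound \eqref{crude} is $O(H^{1/2})$.

By the Gaussian product formula $\var(n\tilde T_{n,H})$ is a sum of nonnegative terms. It is therefore at least
$$
\frac1{n^2}\sum_{|h|,|h'|\le H}\Bigl(\sum_{i,i'}\gamma(i'-i)\gamma(i'+h'-i-h)\Bigr)^2,
$$
where $i,i',i+h,i'+h'\in[1,n]$. By Fatou's lemma and $\sigma^2=\infty$, we get $\var(n\tilde T_{n,H})/H\to\infty$. Hypercontractivity and the Paley--Zygmund inequality now show that $(n\hat T_{n,H}-c_n)/H^{1/2}$ is not tight for any $c_n$.
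\end{example}

\section{Proofs of Theorems \ref{th1}--\ref{th4} and \ref{th5}}\label{proofs}

We expand each sequence into pieces with dependence ranges $1,2,4,\ldots$, a familiar device in proving moment inequalities (cf.\ Liu et al (2013)). The sample mean is treated as one more piece, of range $n$. Lemma \ref{key} bounds the contribution of any four pieces. This reduces the theorems to bounded $m$--dependent sequences, for which we use cumulants.

We may assume $EX_0=EY_0=0$. In proving the limit results we may also assume $2\le p\le4$, because the first condition in \eqref{range} is automatic for $p\ge4$. Put $\theta=1-2/p$ and fix $\beta$ with $3/8<\beta<\min(a,1/2)$. Then $n^\beta\rho_n\to0$.

An {\em $\X$--array of range $m$}, $1\le m\le n$, is a sequence $x=\{x_i\}$ of centered random functions such that $x_i=0$ for $i\notin[1,n]$ and $x_i$ is a function of the innovations $\epsilon_i,\ldots,\epsilon_{i-m+1}$ of $\X$. When $m=n$ we allow $x_i$ to depend on all innovations of $\X$. We define $\Y$--arrays in the same way and put $\nu_p(x)=\max_i\nu_p(x_i)$. For arrays of range at most $m$, groups of entries whose index sets are at mutual distance at least $m$ are independent. For $m=n$ this is trivial, since only one of the sets can meet $[1,n]$.

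For $\X$--arrays $x,x'$ and $\Y$--arrays $y,y'$ let $\xi_{i,\ell}=\la x_i,x'_{i+\ell}\ra$, $\eta_{u,\ell}=\la y_u,y'_{u+\ell}\ra$ and
$$
\Lambda_b=\Lambda_b(x,x',y,y')=\frac1n\sum_{|\ell|\ge b}\ \sum_{|u-i|\le H}\xi_{i,\ell}\,\eta_{u,\ell}.
$$
Stationary sequences used as arguments are set to zero outside $[1,n]$. Thus $\hat U_{n,H}=\Lambda_b(\hat X,\hat X,\hat Y,\hat Y)$, $n\hat T_{n,H}=\Lambda_0(\hat X,\hat X,\hat Y,\hat Y)$ and $n\tilde T_{n,H}=\Lambda_0(X,X,Y,Y)$.

We also need Fourier transforms. Let $\ee(\omega)=\exp(2\pi\sqrt{-1}\,\omega)$ and $x_I(\omega)=\sum_{i\in I}\ee(i\omega)x_i$. For a function $f$ of $\omega$, let $|f|_r$ be the $L^r[0,1]$ norm of $\|f(\omega)\|$. The pairing $\la\cdot,\cdot\ra$ is extended bilinearly to complex functions, and $\int$ means $\int_0^1$.

\begin{lemma}\label{key}
Let the two innovation sequences be independent. Let $x,x',y,y'$ have ranges $m_1,m_2,m_3,m_4$ and $\nu_p\le1$. Put $M=\max_rm_r$ and $\Pi=m_1m_2m_3m_4$. For $1\le H<n$ and $b\ge1$ we have
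\begin{align}
E|\Lambda_b|&\le CH^{1/2}(1+H/b)^{1/2}\,\Pi^\beta,\label{k1}\\
E|\Lambda_0|&\le CH^{1/2}\Pi^\beta+CH(\Pi/M)^\beta,\label{k2}\\
E|\Lambda_0-E\Lambda_0|&\le C(H^{1/2}+Hn^{-\theta})\Pi^\beta+CH(M/n)^{1/2}(\Pi/M)^\beta,\label{k3}
\end{align}
where $C$ depends only on $p$ and $\beta$.
\end{lemma}

The proof is in Appendix \ref{appA}. For $k\ge0$, truncate $E[X_i\mid\epsilon_i,\ldots,\epsilon_{i-2^k+1}]$ at a high enough level and center the result. This gives a bounded, centered, stationary sequence $X^{(k)}$ with $\nu_p(X_0-X_0^{(k)})\le C2^{-ka}$. Put $X^{(-1)}=0$ and $x^k=X^{(k)}-X^{(k-1)}$, and do the same for $\Y$. On $[1,n]$ we have
\begin{equation}\label{dec}
\hat X=\sum_{k\ge0}x^k-\bar X,\qquad \nu_p(x^k)\le C2^{-ka}.
\end{equation}
Here $x^k$ has range $\min(2^k,n)$ and the constant array $\bar X$ has range $n$. Let $\rho_{n,K}=\sum_{k>K}2^{-ka}\min(1,2^k/n)^{1/2}$. Inequality \eqref{mz}, applied to each $x^k$, gives
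\begin{equation}\label{meanb}
\nu_p(\bar X)\le C\rho_{n,-1}\le C\rho_n .
\end{equation}
We write $\Lambda_b^{(K)}=\Lambda_b(X^{(K)},X^{(K)},Y^{(K)},Y^{(K)})$, and $\sigma_K,\tau_K$ for the values of $\sigma,\tau$ belonging to $X^{(K)},Y^{(K)}$. In the next three lemmas $(\X,\Y)$ is a $(p,a)$--pair with $a>3/8$, and Assumption \ref{as-H} holds.

\begin{lemma}\label{approx}
For $K\ge-1$, with $C$ independent of $n$ and $K$,
\begin{align}
E|\hat U_{n,H}-\Lambda_b^{(K)}|&\le CH^{1/2}(1+H/b)^{1/2}(2^{-K(a-\beta)}+n^\beta\rho_n),\label{a1}\\
nE|\hat T_{n,H}-\tilde T_{n,H}|&\le CH^{1/2}n^\beta\rho_n+CH\rho_n,\label{a2}
\end{align}
and $\Delta_K=n\tilde T_{n,H}-\Lambda_0^{(K)}$ satisfies
\begin{equation}\label{a3}
E|\Delta_K-E\Delta_K|\le C(H^{1/2}+Hn^{-\theta})2^{-K(a-\beta)}+CH\rho_{n,K}.
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{dec} into all four arguments. The expansion converges in $L^1$, since for fixed $n$ independence bounds $E|\Lambda_b|$ by a multiple of $\nu_2(x)\nu_2(x')\nu_2(y)\nu_2(y')$. Give a piece $x$ of range $m$ the weight $m^\beta\nu_p(x)$. All pieces together have weight $O(1)$. Those with $k>K$ have total weight $O(2^{-K(a-\beta)})$, and a sample mean has weight $O(n^\beta\rho_n)$.

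Every term of the difference in \eqref{a1} contains a sample mean or a piece with $k>K$, and we sum \eqref{k1}. Every term in \eqref{a2} contains a sample mean, whose range is $M=n$, and we sum \eqref{k2}. In each term of $\Delta_K$ the largest index $k$ exceeds $K$ and $M=\min(2^k,n)$, and we sum \eqref{k3}.
\end{proof}

\begin{lemma}\label{nomean}
If $H\rho_n^2\to0$ or $a>1/2$, then $n(\hat T_{n,H}-\tilde T_{n,H})=o_P(H^{1/2})$.
\end{lemma}

\begin{proof}
By \eqref{a2} only the case $a>1/2$, $H\ge n^{1/2}$ remains. The difference is a signed sum of $15$ forms $\Lambda_0$ with arguments among $X,Y,\bar X,\bar Y$, and each form contains a sample mean. Let $I=[1,n]$. By Lemma \ref{maxi} and $\sum2^{k/2-ka}<\infty$, the norms $|X_I|_\infty$ and $|Y_I|_\infty$ are $O_P(n^{1/2}\log n)$. The transform of a sample mean is that mean times a Dirichlet kernel. So its $|\cdot|_\infty$ norm is $O_P(n^{1/2})$ and its $|\cdot|_1$ norm is $O_P(n^{-1/2}\log n)$. Apply Lemma \ref{cell} with $L=n$ and $J=I$, using exponent $1$ for one sample mean and $\infty$ for the other arguments. Each form is then $O_P(\log^6n)$.
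\end{proof}

\begin{lemma}\label{clt}
Let $b\to\infty$, $b\le n/2$. For every sufficiently large fixed $K$,
$$
\frac{\Lambda_b^{(K)}}{\sigma_K\lambda_n(b)^{1/2}}\toD\cN\qquad\mbox{and}\qquad
\frac{\Lambda_0^{(K)}-E\Lambda_0^{(K)}}{(\sigma_K^2\lambda_n(0)+\tau_K^2\chi_n)^{1/2}}\toD\cN .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{l-cov}, $\sigma_K>0$ for large $K$. For $0\le b\le n/2$ we have
\begin{equation}\label{sizes}
cH\le\lambda_n(b)\le2H+1,\qquad\chi_n\le(2H+1)^2/n,
\end{equation}
where the lower bound comes from the lags $|h|\le n/4$. By Lemma \ref{l-var} both ratios are centered for large $n$ and have variance tending to one. By Lemma \ref{l-cum} their higher cumulants tend to zero.
\end{proof}

We use the following standard fact (Billingsley (1999, Theorem 3.2)). If $Z_{n,K}\toD\cN$ for each large $K$ and $\lim_K\limsup_nP\{|Z_n-Z_{n,K}|>\varepsilon\}=0$ for all $\varepsilon>0$, then $Z_n\toD\cN$.

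\begin{proof}[Proof of Theorem \ref{th4}]
Combine \eqref{a1}, \eqref{sizes}, Lemma \ref{clt} and the convergence $\sigma_K\to\sigma$ from Lemma \ref{l-cov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Lemmas \ref{nomean} and \ref{l-cov},
\begin{equation}\label{red}
n\hat T_{n,H}-\alpha_n\mu=(\Lambda_0^{(K)}-E\Lambda_0^{(K)})+(\Delta_K-E\Delta_K)+o_P(H^{1/2}).
\end{equation}
Here $\theta=1/2$ and $\rho_{n,K}\le Cn^{-1/2}2^{-K(a-1/2)}$. So the right side of \eqref{a3} is at most $CH^{1/2}2^{-K(a-1/2)}$. Since $\sigma_K\to\sigma$ and $\tau_K\to\tau$, the result follows from \eqref{sizes} and Lemma \ref{clt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Under \eqref{range}, relation \eqref{red} holds again, and the right side of \eqref{a3} is at most $H^{1/2}(C2^{-K(a-\beta)}+o(1))$. Also $H=o(n)$, so $\lambda_n(0)\sim2H+1$ and $\chi_n=o(H)$. Lemma \ref{clt} and $\sigma_K\to\sigma$ give \eqref{corr}. The two conditions are necessary by Examples \ref{ex1} and \ref{ex2}.
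\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Note that $\rho_n=o(n^{-1/3})$. If $H=O(n^{2/3})$, then \eqref{corr} holds by Theorem \ref{th2}. The left sides of \eqref{HR} and \eqref{corr} differ by $\mu H(H+1)/(n\sigma(2H+1)^{1/2})$. As $\mu>0$, this tends to zero exactly when $H=o(n^{2/3})$.

If $H/n^{2/3}\to\infty$ along a subsequence, we use \eqref{a2}, \eqref{a3} with $K=-1$, and Lemma \ref{l-cov}. Along the subsequence they give
$$
n\hat T_{n,H}-\alpha_n\mu=O_P(H^{1/2}+Hn^{-1/3})=o_P(H^2/n),
$$
so the left side of \eqref{HR} tends to $-\infty$ in probability.

The second assertion follows from Example \ref{ex3} if $a\le3/8$. If $p<3$, it follows from Example \ref{ex1} with $H=\lfloor n^c\rfloor$ and $2-4/p<c<2/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5}]
Let $F_\X(\omega)=\sum_\ell\Gamma_\X(\ell)\ee(\ell\omega)$, and define $\hat F_\X$ and $F_\X^{(K)}$ in the same way from $\hat\Gamma_\X$ and from the autocovariances of $X^{(K)}$. Lemma \ref{l-cov} and the Hausdorff--Young inequality give $|F_\X^{(K)}-F_\X|_4\to0$. By Parseval's identity $\sigma^2=2\int\|F_\X\|^2\|F_\Y\|^2$, and likewise for $\hat\sigma_n^2$. It is thus enough to show that $|\hat F_\X-F_\X|_4\to0$ in probability.

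We have $\hat F_\X=F(\hat X,\hat X)$, where
$$
F(x,x')(\omega)=\frac1n\sum_I\frac1w\,x_I(-\omega)\otimes x'_I(\omega)
$$
and $I$ runs over the $n+w-1$ intervals of $w$ integers that meet $[1,n]$. Let $x$ have range $m$, and cut $I$ into consecutive intervals $J$ of length $m$, the last one possibly shorter. Then
$$
|x_J|_8\le|x_J|_\infty^{3/4}|x_J|_2^{1/4}\le m^{3/8}\Bigl(\sum_{i\in J}\|x_i\|^2\Bigr)^{1/2}.
$$
Alternate $x_J$ are independent. For nonrandom $f_J$, \eqref{kh} and Minkowski's inequality give $E|\sum\zeta_Jf_J|_8^2\le8\sum|f_J|_8^2$. By symmetrization, $E|x_I|_8^2\le Cwm^{3/4}\nu_2(x)^2$. Hence
$$
E|F(x,x')|_4\le C(mm')^{3/8}\nu_2(x)\nu_2(x')
$$
for arrays of ranges $m,m'$. Summing over \eqref{dec}, we get
$$
E|\hat F_\X-F(X^{(K)},X^{(K)})|_4\le C(2^{-K(a-\beta)}+n^\beta\rho_n).
$$
Fix $K$. The summands of $F(X^{(K)},X^{(K)})(\omega)$ have bounded fourth moments by \eqref{mz}, and they are independent within residue classes modulo $w+2^K$. By \eqref{mz} again, this variable differs from its mean by $O((w/n)^{1/2})$ in $\nu_4$, uniformly in $\omega$. The mean tends uniformly to $F_\X^{(K)}$. This proves consistency, and the null limit follows from Theorem \ref{th4}.

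For the last claim, $n\hat T_{n,H}-\hat U_{n,H}$ is $1/n$ times a sum of $O(n/H)$ terms $W_{I,J}$ as in Lemma \ref{cell}, with $L=H$ and $S=\{|\ell|<b\}$. Insert \eqref{dec}. Use exponent $\infty$ and Lemma \ref{maxi} for the two pieces of smallest range, and exponent $2$ for the others. By H\"older's inequality, which needs no independence between $\X$ and $\Y$, four pieces contribute to $E|W_{I,J}|$ at most $CH^2\Pi^{1/4}\log^4H$ times the product of their $\nu_4$ norms. Hence $n\hat T_{n,H}-\hat U_{n,H}=O_P(H\log^4H)=o_P(n)$. Finally $\hat T_{n,H}\ge\|\hat C_{n,h_0}\|^2$ for large $n$, and the right side has a positive limit by the ergodic theorem.
\end{proof}

\medskip
\noindent{\sc Summary:} We determined how many lags the cross covariance statistic can use, in terms of the number of moments and a polynomial dependence rate common to both series. With the original centering the boundary is $n^{2/3}$, and with the corrected centering it is \eqref{range}. The statistic $V_{n,H}$ needs only second moments and may use every available lag. The results are asymptotic, and finite sample accuracy was not studied here.

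\appendix

\section{Bounds for quadrilinear forms}\label{appA}

Let $\zeta_j$ be independent random signs, independent of everything else. We use two standard facts (de la Pe\~na and Gin\'e (1999, Chapter 1)). The first is symmetrization: $\nu_r(\sum Z_j)\le2\nu_r(\sum\zeta_jZ_j)$ for $r\ge1$ and independent centered $Z_j$ in a separable Banach space. The second is the Kahane--Khintchine inequality for nonrandom $z_j$ in a Hilbert space,
\begin{equation}\label{kh}
\nu_r\Bigl(\sum\zeta_jz_j\Bigr)\le r^{1/2}\Bigl(\sum\|z_j\|^2\Bigr)^{1/2},\qquad r\ge2 .
\end{equation}
Now let the $Z_j$ be centered, Hilbert space valued, and independent within each residue class modulo $m$. Applying the two facts to each class gives
\begin{equation}\label{mz}
\nu_r\Bigl(\sum Z_j\Bigr)^s\le C_r\,m^{s-1}\sum\nu_r(Z_j)^s,\qquad r\ge1,\ s=\min(r,2).
\end{equation}
For such $Z_j$ and any centered $Z$ we also have, with $\|\cdot\|_{\rm tr}$ the trace norm,
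\begin{equation}\label{bessel}
\sum_j\|E\,Z\otimes Z_j\|_{\rm tr}^2\le m\,\nu_2(Z)^2\sup_j\nu_2(Z_j)^2 .
\end{equation}
Indeed, $\|E\,Z\otimes Z_j\|_{\rm tr}\le\nu_2(E[Z|Z_j])\nu_2(Z_j)$, and within a class the $E[Z|Z_j]$ are the projections of $Z$ onto mutually orthogonal subspaces. The trace norm dominates both $\|E\,Z\otimes Z_j\|$ and $|E\la Z,Z_j\ra|$.

The next lemma is a version of the bound of Salem and Zygmund (1954).

\begin{lemma}\label{maxi}
Let $x,y$ be independent arrays of ranges $m,m'$ with $\nu_p\le1$, where $2\le p\le4$. Let $c_j,c_{j,v}$ be complex numbers, with $j,v$ running over an interval of $N$ integers. Then
\begin{align*}
\nu_p\Bigl(\sup_\omega\Bigl\|\sum_jc_j\ee(j\omega)x_j\Bigr\|\Bigr)&\le C\log(2N)\Bigl(m\sum|c_j|^2\Bigr)^{1/2},\\
\nu_p\Bigl(\sup_\omega\Bigl\|\sum_{j,v}c_{j,v}\ee((v-j)\omega)x_j\otimes y_v\Bigr\|\Bigr)&\le C\log(2N)\Bigl(mm'\sum|c_{j,v}|^2\Bigr)^{1/2}.
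\end{align*}
\end{lemma}

\begin{proof}
We prove the second bound; the first is obtained by omitting $y$. Splitting into $mm'$ pairs of residue classes and using the Cauchy--Schwarz inequality, we may assume that all the $x_j,y_v$ are independent and $m=m'=1$. Symmetrizing twice replaces $c_{j,v}$ by $\zeta_j\zeta_v'c_{j,v}$ at the cost of a factor $4$. Call the resulting trigonometric polynomial $P$.

By Bernstein's inequality $\|P\|\ge|P|_\infty/2$ on an interval of length $c/N$. So $|P|_\infty\le C|P|_r$ for $r=4+\log N$. Two applications of \eqref{kh}, with Minkowski's inequality, give
$$
\bigl(E[\,|P|_r^r\mid x,y]\bigr)^{1/r}\le r\Bigl(\sum|c_{j,v}|^2\|x_j\|^2\|y_v\|^2\Bigr)^{1/2}.
$$
Since $p\le r$, it remains to take $\nu_p$ of the right side and use Minkowski's inequality in $L^{p/2}$.
\end{proof}

The following lemma is deterministic. We write $I^+$ for the set of integers within distance $2L$ of $I$.

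\begin{lemma}\label{cell}
Let $I,J$ be intervals of at most $L$ integers, let $S\subset(-2L,2L)$ be a union of at most two intervals, and put
$$
W_{I,J}=\sum_{\ell\in S}\ \sum_{i\in I,\,u\in J,\,|u-i|\le H}\xi_{i,\ell}\,\eta_{u,\ell}.
$$
If $r_k\in[1,\infty]$ and $1/r_1+\cdots+1/r_4=1$, then
$$
|W_{I,J}|\le C\log^2(2L)\,|x_I|_{r_1}|x'_{I^+}|_{r_2}|y_J|_{r_3}|y'_{J^+}|_{r_4}.
$$
\end{lemma}

\begin{proof}
On $I\times J$ the difference $u-i$ takes fewer than $2L$ values. By the $L^1$ bound for the Dirichlet kernel, there are $\phi,\psi$ with $|\phi|_1,|\psi|_1\le C\log(2L)$ such that
\begin{equation}\label{cut}
1_S(\ell)=\int\phi(\omega')\ee(\ell\omega')d\omega',\qquad 1\{|u-i|\le H\}=\int\psi(\omega'')\ee((u-i)\omega'')d\omega''
\end{equation}
for all $\ell$ and all $(i,u)\in I\times J$. Also $1\{j-i=v-u\}=\int\ee((j-i-v+u)\omega)d\omega$. Hence $W_{I,J}$ is the integral over $\omega,\omega',\omega''$ of
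$$
\phi(\omega')\psi(\omega'')\la x_I(-\omega-\omega'-\omega''),x'_{I^+}(\omega+\omega')\ra\la y_J(\omega+\omega''),y'_{J^+}(-\omega)\ra .
$$
Apply H\"older's inequality in $\omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
The form $\Lambda_b$ does not change if we exchange $(x,x')$ with $(y,y')$, or $(x,y)$ with $(x',y')$. So we may assume $m_1=M$. Put $L=\max(m_3,m_4)$ and $R=\max(m_2,L)$, and let $\kappa=\min(m_2,L)\min(m_3,m_4)$ be the product of the two smallest ranges. Then $\Pi=MR\kappa$ and $\kappa\le R^2\le MR$, so
\begin{equation}\label{arith}
(\Pi/M)^{1/2}\le\Pi^{3/8},\qquad\kappa^{1/2}\le(\Pi/M)^{1/3},\qquad(MR)^{1/4}\kappa^{1/2}\le\Pi^{3/8}.
\end{equation}
Since $M\le\Pi$ and $L\le\Pi/M$, the logarithms below are absorbed when these exponents are raised to $\beta$.

Write $\Lambda_b=\Lambda'+\Lambda''$, where $\Lambda'$ contains the terms with $|\ell|\ge2L$ and $\Lambda''$ those with $\ell\in S=\{b\le|\ell|<2L\}$. Here $b=0$ is allowed. By {\em $N$--blocks} we mean the consecutive intervals of length $N$ that partition $[1,n]$, the last one possibly shorter. Let $E_\Y$ denote expectation over the innovations of $\Y$ only.

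\smallskip
{\em Step I: the bound for $\Lambda'$.} For $\ell,\ell'\ge2L$ the variables $\eta_{u,\ell}$ are square integrable, and
\begin{equation}\label{wick}
E\eta_{u,\ell}\eta_{u',\ell'}=\la E\,y_u\otimes y_{u'},\,E\,y'_{u+\ell}\otimes y'_{u'+\ell'}\ra .
\end{equation}
To see this, let $u\le u'$. If $u'-u\ge L$, then $y_u$ is independent of the other three entries and both sides vanish. Otherwise $(y_u,y_{u'})$ is independent of $(y'_{u+\ell},y'_{u'+\ell'})$. By symmetry \eqref{wick} also holds for $\ell,\ell'\le-2L$.

The right side of \eqref{wick} is at most $1$ in absolute value. For given $(u,\ell)$ it is nonzero for at most $4m_3m_4$ pairs $(u',\ell')$. Treating the two signs of $\ell$ separately, we get
\begin{equation}\label{cond}
E_\Y(\Lambda')^2\le\frac{Cm_3m_4}{n^2}\sum_{u=1}^n\sum_{|\ell|<n}A_{u,\ell}^2,\qquad A_{u,\ell}=\sum_{|i-u|\le H}\xi_{i,\ell}.
\end{equation}
For $|\ell|\ge2M$ the analog of \eqref{wick} for $\xi$ gives $EA_{u,\ell}^2\le CHm_2$. So these lags contribute at most $Cn^2Hm_2$ to the mean of the double sum.

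To handle $|\ell|<2M$, let $I$ be an $M$--block, $I^*$ its $2M$--neighborhood and $\delta_I=|x'_{I^*}|_\infty$. By Lemma \ref{maxi}, $E\delta_I^2\le CMm_2\log^2(2M)$. For $I'\subset I$ and $|\ell|<2M$, the sum $\sum_{i\in I'}\xi_{i,\ell}$ is the $\ell$th Fourier coefficient of $\la x_{I'}(-\omega),x'_{I^*}(\omega)\ra$. By Parseval's identity
$$
\sum_{|\ell|<2M}\Bigl(\sum_{i\in I'}\xi_{i,\ell}\Bigr)^2\le\delta_I^2\sum_{i\in I'}\|x_i\|^2 .
$$
Let $J$ be an $(H+M)$--block. Write $I\sim J$ for the $O((H+M)/M)$ blocks $I$ within distance $H$ of $J$. The triangle and Cauchy--Schwarz inequalities give
$$
\sum_{u\in J}\sum_{|\ell|<2M}A_{u,\ell}^2\le\Bigl(\sum_{I\sim J}\delta_I^2\Bigr)\Bigl(\sum_{u\in J}\sum_{|i-u|\le H}\|x_i\|^2\Bigr).
$$
The square root of the right side has mean at most $C(H+M)(Hm_2)^{1/2}\log(2M)$. There are at most $3n/(H+M)$ blocks $J$. Taking square roots in \eqref{cond} and using the subadditivity of the square root, we obtain
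\begin{equation}\label{far}
E|\Lambda'|\le C(H\Pi/M)^{1/2}\log(2M)\le CH^{1/2}\Pi^\beta .
\end{equation}

\smallskip
{\em Step II: the bound for $\Lambda''$ when $H\le L$.} By \eqref{cut}, the indices $i$ in an $L$--block $I$ contribute $\int\phi(\omega')W(\omega')d\omega'$ to $n\Lambda''$. Here $W=\sum_{|h|\le H}\la Z_h,Z_h'\ra$ with
$$
Z_h=\sum_{i\in I}\ee(-i\omega')x_i\otimes y_{i+h},\qquad Z_h'=\sum_{j\in I^+}\ee(j\omega')x'_j\otimes y'_{j+h}.
$$
If $m_4=L$, we use $E\|Z_h\|^2\le CLm_3$ and $E\|Z'_h\|^2\le CLm_2$. They give
$$
E|W|\le CHL(m_2m_3)^{1/2}\le CL(H\Pi/M)^{1/2}.
$$
If $m_3=L$, let $P(\omega)=\sum_{|h|\le H}\ee(h\omega)Z'_h$. Then $W=\int\la x_I(\omega-\omega')\otimes y_{I^+}(-\omega),P(\omega)\ra d\omega$, and so $|W|\le|x_I|_2|y_{I^+}|_2|P|_\infty$. By independence $\nu_2(|x_I|_2|y_{I^+}|_2)\le CL$. Lemma \ref{maxi} now gives
$$
E|W|\le CL(LHm_2m_4)^{1/2}\log(2L)=CL(H\Pi/M)^{1/2}\log(2L).
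$$
There are at most $2n/L$ blocks, so in both cases
$$
E|\Lambda''|\le C(H\Pi/M)^{1/2}\log^2(2L)\le CH^{1/2}\Pi^\beta .
$$
Together with \eqref{far}, this proves \eqref{k1}--\eqref{k3} when $H\le L$. From now on $H>L$.

\smallskip
{\em Step III: proofs of \eqref{k1} and \eqref{k2}.} We have $n\Lambda''=\sum W_{I,J}$, summed over pairs of $L$--blocks, and each block occurs in $O(H/L)$ nonzero terms. Use Lemma \ref{cell} with exponent $\infty$ for the two arrays of smallest range and exponent $2$ for the others. By Lemma \ref{maxi} and the independence of $\X$ and $\Y$,
\begin{equation}\label{Wb}
\nu_{p/2}(W_{I,J})\le CL^2\kappa^{1/2}\log^4(2L).
\end{equation}
Hence $E|\Lambda''|\le CH\kappa^{1/2}\log^4(2L)$, and \eqref{k2} follows from \eqref{arith} and \eqref{far}. If $S$ is not empty, then $R\ge L>b/2$. In that case $H\kappa^{1/2}\le(2H/b)^{1/2}(H\Pi/M)^{1/2}$, which gives \eqref{k1}.

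\smallskip
{\em Step IV: proof of \eqref{k3}.} Let $b=0$. Given the innovations of $\X$, the sums $\sum_IW_{I,J}$ belonging to every sixth block $J$ are independent. We apply \eqref{mz} conditionally with $r=p/2\le2$, and then use \eqref{Wb}. This gives
$$
\nu_{p/2}(\Lambda''-E_\Y\Lambda'')\le CH(L/n)^\theta\kappa^{1/2}\log^4(2L)\le CHn^{-\theta}\Pi^\beta,
$$
because $L^\theta\kappa^{1/2}\le(\Pi/M)^{1/2}$. It remains to treat
$$
E_\Y\Lambda''=\frac1n\sum_i\la x_i,z_i\ra,\qquad z_i=\sum_{|\ell|<2L}c_{i,\ell}x'_{i+\ell},\qquad c_{i,\ell}=\sum_{|u-i|\le H}E\eta_{u,\ell}.
$$
By the Cauchy--Schwarz inequality and \eqref{bessel},
$$
\sum_{|\ell|<2L}c_{i,\ell}^2\le(2H+1)\sum_{|u-i|,|v-i|\le3H}(E\la y_u,y_v'\ra)^2\le CH^2\min(m_3,m_4).
$$
It follows that $\nu_p(z_i)\le D:=CH\kappa^{1/2}\log(2L)$. Here we use Lemma \ref{maxi} if $m_2\le L$, and the triangle and Cauchy--Schwarz inequalities otherwise. For an $M$--block $I$ let
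$$
B_I=D^{-1}\sum_{i\in I}\la x_i,z_i\ra,\qquad Q_I=D^{-2}\sum_{i\in I}\|z_i\|^2 .
$$
Then $|B_I|\le|x_I|_2Q_I^{1/2}$ and $EQ_I\le M$. The $z_i$ are independent within residue classes modulo $5R$, so \eqref{mz} gives $\nu_{p/2}(Q_I-EQ_I)\le CM(R/M)^\theta$. On the event $Q_I>2M$ we have $Q_I\le2(Q_I-EQ_I)$. Therefore
$$
\nu_2(B_I1\{Q_I\le2M\})\le CM,\qquad\nu_{p/2}(B_I1\{Q_I>2M\})\le CM(R/M)^{\theta/2}.
$$
The pairs $(B_I,Q_I)$ belonging to every sixth block are independent. We center the two parts of $B_I$ and apply \eqref{mz}, with $r=2$ to the first and $r=p/2$ to the second. The result is
$$
E|E_\Y\Lambda''-E\Lambda''|\le CD\bigl\{(M/n)^{1/2}+n^{-\theta}(MR)^{\theta/2}\bigr\}.
$$
Since $\theta\le1/2$, \eqref{k3} now follows from \eqref{arith} and \eqref{far}.
\end{proof}

\section{Asymptotics for means, variances and cumulants}\label{appB}

\begin{lemma}\label{l-cov}
If $\X,\Y\in\cB(2,a)$ with $a>3/8$, then the autocovariances of $X^{(K)}$ converge to $\Gamma_\X$ in $\ell^{4/3}$ with respect to the trace norm, and likewise for $\Y$. Moreover $0<\mu,\sigma<\infty$ and $\sigma_K\to\sigma$. Under $H_0$,
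\begin{equation}\label{mean}
nE\tilde T_{n,H}=\alpha_n\mu+o(H^{1/2}).
\end{equation}
For a $(4,a)$--pair with $a>1/2$, the limit $\tau^2$ exists and is finite, and $\tau_K\to\tau$.
\end{lemma}

\begin{proof}
Let $g_\ell=\|E\,x_0^k\otimes x_\ell^{k'}\|_{\rm tr}$, where by symmetry we take $k\ge k'$. Then $g_\ell=0$ for $|\ell|\ge2^k$, and $\sum g_\ell^2\le C2^{k'-2(k+k')a}$ by \eqref{bessel}. Therefore
$$
\Bigl(\sum g_\ell^{4/3}\Bigr)^{3/4}+\Bigl(\sum|\ell|^{1/2}g_\ell^2\Bigr)^{1/2}\le C2^{k/4+k'/2-(k+k')a}\le C2^{-(k+k')(a-3/8)},
$$
and $\sum g_\ell\le C2^{-(k+k')(a-1/2)}$. Summing over $k,k'$ gives the $\ell^{4/3}$ convergence and $\sum|\ell|^{1/2}\gamma_\X(\ell)^2<\infty$. If $a>1/2$, it also gives convergence in $\ell^1$. Thus $\mu$ is finite. Young's inequality $\ell^{4/3}*\ell^{4/3}\subset\ell^2$ shows that $\sigma_K\to\sigma<\infty$.

To prove positivity, let $f,f'$ run over an orthonormal basis. Let $\varphi_f$ and $\psi_{f'}$ be the spectral densities on $[0,1]$ of $\la X_i,f\ra$ and $\la Y_i,f'\ra$. Then $\mu=\sum_{f,f'}\int\varphi_f\psi_{f'}$, and the term $h=0$ in \eqref{musig} shows that $\sigma^2\ge2(\int\varphi_f\psi_{f'})^2$. For some $f,f'$ both scalar sequences are nonconstant. By the zero--one law they are purely nondeterministic. By Kolmogorov's theorem the spectral density of such a sequence has an integrable logarithm. So $\int\varphi_f\psi_{f'}>0$.

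Under $H_0$ we have
$$
nE\tilde T_{n,H}=\sum_{|h|\le H}\sum_\ell\Bigl(1-\frac{|h|+|\ell|}n\Bigr)_+\gamma_\X(\ell)\gamma_\Y(\ell).
$$
This differs from $\alpha_n\mu$ by at most $(2H+1)\sum_\ell\min(1,|\ell|/n)|\gamma_\X(\ell)\gamma_\Y(\ell)|$. Since $\sum|\ell|^{1/2}|\gamma_\X(\ell)\gamma_\Y(\ell)|<\infty$, dominated convergence makes the difference $o(Hn^{-1/2})$. This proves \eqref{mean}.

Finally let $p=4$ and $a>1/2$. For fixed $\ell$, each variable $\la x_i^k,x_{i+\ell}^{k'}\ra$ is independent of all but $O(2^{\max(k,k')})$ of the others. Hence, uniformly in $N$ and $\ell$,
$$
\Bigl(\frac1N\var\sum_{i=1}^N\la x_i^k,x_{i+\ell}^{k'}\ra\Bigr)^{1/2}\le C2^{-(k+k')(a-1/2)}.
$$
Let $G_i=G_i^\X+G_i^\Y$, and let $G_i^{(K)}$ be its analog for $X^{(K)},Y^{(K)}$. The last bound and the $\ell^1$ convergence give $\sup_NN^{-1}\var\sum_{i=1}^N(G_i-G_i^{(K)})\to0$ as $K\to\infty$. Each $\tau_K$ exists because $G^{(K)}$ is bounded and finitely dependent. So $\tau$ exists and $\tau_K\to\tau$.
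\end{proof}

In the last two lemmas $K$ is fixed and $m=2^K$. We drop $K$ from the notation, so that $\X,\Y$ are independent, bounded, centered and of range $m$. Constants may depend on $K$.

\begin{lemma}\label{l-var}
For $2m\le b\le n/2$ we have $E\Lambda_b=0$ and $\var\Lambda_b=\sigma^2\lambda_n(b)+O(1)$. Moreover,
$$
\var\Lambda_0=\sigma^2\lambda_n(0)+\tau^2\chi_n+O(H^{1/2}).
$$
\end{lemma}

\begin{proof}
Let $\cQ$ be the set of $q=(i,j,u,v)\in[1,n]^4$ with $j-i=v-u\ge b$ and $|u-i|\le H$. Then $\Lambda_b=2n^{-1}\sum_\cQ\la X_i,X_j\ra\la Y_u,Y_v\ra$ has conditional mean zero given either sequence. Also $|\cQ|=n^2\lambda_n(b)/2+O(n^2)$. By \eqref{wick},
$$
\var\Lambda_b=\frac4{n^2}\sum_{q,\,q+r\in\cQ}\la\Gamma_\X(r_1),\Gamma_\X(r_2)\ra\la\Gamma_\Y(r_3),\Gamma_\Y(r_4)\ra .
$$
Only finitely many shifts $r$ contribute, and they satisfy $r_3-r_1=r_4-r_2$. For each of them the number of admissible $q$ is $|\cQ|+O(n^2)$. Grouping the shifts by $h=r_3-r_1$ shows that their terms add up to $\sigma^2/2$. This proves the first claim.

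Next consider $\Lambda_0-\Lambda_{2m}$, which involves $O(1)$ values of $\ell$. Split each $\xi_{i,\ell}$ and $\eta_{u,\ell}$ into its mean and a centered part. The products of two centered parts contribute a centered variable with variance $O(H/n)$. The mixed products contribute
$$
\Xi=\frac1n\sum_{i=1}^nN_i\,(G_i^\X-EG_i^\X+G_i^\Y-EG_i^\Y),
$$
up to a bounded error from the ends of the sample. Since $|N_{i+1}-N_i|\le1$, we have $\var\Xi=\tau^2\chi_n+O(1)$. Now $\Xi$ is a function of $\X$ plus a function of $\Y$, so it is uncorrelated with $\Lambda_{2m}$. Both have variance $O(H)$, and $\lambda_n(2m)=\lambda_n(0)+O(1)$. The second claim follows.
\end{proof}

\begin{lemma}\label{l-cum}
For each $k\ge3$, the $k$th cumulant of $\Lambda_b$ is $O(H^{(k-1)/2})$, uniformly in $b\ge0$ and $1\le H<n$.
\end{lemma}

\begin{proof}
The cumulant equals $n^{-k}\sum\cum(Z_1,\ldots,Z_k)$, where $Z_r=\la X_{i_r},X_{j_r}\ra\la Y_{u_r},Y_{v_r}\ra$. The indices lie in $[1,n]$ and satisfy
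\begin{equation}\label{lin}
j_r-i_r=v_r-u_r,\qquad|u_r-i_r|\le H,\qquad1\le r\le k .
\end{equation}
The joint cumulants are bounded, so it suffices to count the nonzero ones.

Link two of the $2k$ symbols $i_1,j_1,\ldots,i_k,j_k$ if their values differ by less than $m$, and call the connected classes clusters. Let $\mathcal G_\X$ be the directed multigraph on the clusters whose $r$th edge runs from the cluster of $i_r$ to that of $j_r$. Loops are allowed. Let it have $V_\X$ vertices and $c_\X$ components. Its $k\times V_\X$ signed incidence matrix $A_\X$ has rank $V_\X-c_\X$. Define $\mathcal G_\Y$ in the same way from the $u_r,v_r$. A nonzero joint cumulant forces two properties.
\begin{itemize}
\item[(i)] Every vertex has degree at least two. Otherwise some $Z_r$ is linear in a centered variable independent of all other entries, and every moment containing $Z_r$ vanishes. In particular $V_\X,V_\Y\le k$.
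\item[(ii)] Form the bipartite graph on the components of $\mathcal G_\X$ and $\mathcal G_\Y$ by joining, for each $r$, the two components that contain edge $r$. This graph is connected, since otherwise the $Z_r$ split into two independent groups. In particular $c_\X+c_\Y\le k+1$.
\end{itemize}
Fix the two multigraphs and the differences between indices within each cluster. There are $O(1)$ such choices. By \eqref{lin}, the positions of the clusters then lie in an affine space of dimension
$$
d=V_\X+V_\Y-\rank[A_\X,A_\Y].
$$

We claim that $d\le(3k-1)/2$. The rank is at least the average of $V_\X-c_\X$ and $V_\Y-c_\Y$, so $2d\le V_\X+V_\Y+k+1$ by (ii). This proves the claim if $V_\X+V_\Y\le2k-2$.

Otherwise $V_\X+V_\Y=2k-t$ with $t\in\{0,1\}$. By (i) every component has at least as many edges as vertices, with equality only for a cycle. So we can pick one component with $t$ more edges than vertices such that all other components are cycles. The left kernel of $[A_\X,A_\Y]$ consists of the edge weights that are circulations on both multigraphs. A circulation that vanishes on one edge of a cycle vanishes on all of it. By (ii), a common circulation is therefore determined by its values on the chosen component, whose circulations form a space of dimension $t+1$. Hence the rank is at least $k-t-1$, and $d\le k+1\le(3k-1)/2$.

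Each cluster of $\mathcal G_\Y$ lies within distance $O(H)$ of a cluster of $\mathcal G_\X$ specified by the multigraphs. Replace its position by the difference of the two positions. A point of the affine space is determined by some fixed set of $d$ of the new coordinates. At most $k$ of these take up to $n$ values, and the others take $O(H)$ values. As $H<n$, the number of nonzero joint cumulants is $O(H^d(n/H)^k)=O(n^kH^{(k-1)/2})$.
\end{proof}

\end{document}
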